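\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\ov#1{{\overline{#1}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\KK}{\operatorname{K}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chern}{\operatorname{c}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gen}{\mathrm{gen}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fM{{\mathfrak M}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{defn}{section}
\newtheorem{rem}[defn]{Remark}
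\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\begin{document}

\title[The integral formula for heights over finitely generated fields]
{A short proof of the integral formula for heights over finitely
  generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Burgos Gil, Philippon and Sombra proved that Moriwaki's height of a
  variety over a finitely generated extension of $\Q$ is the integral
  of its local heights. We give a simpler proof of this theorem, in
  the same generality. We cut a model of the variety down to a cycle
  whose direct image is a divisor of the base, and the formula results
  from two telescoping sums. The analytic part reduces to the
  integration of compactly supported forms along the fibres of a
  submersion.
\end{abstract}

\maketitle

\section*{Introduction}

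In \cite{Mor00,Mor01}, Moriwaki used arithmetic intersection theory to
carry heights over from number fields to arbitrary finitely generated
fields $\K$ of characteristic zero. His construction starts from an
arithmetic variety $\cB$ with function field $\K$, together with nef
Hermitian line bundles $\ov\cH_{1},\dots,\ov\cH_{b}$ on it, where
$b=\dim(\cB)-1$. Consider a dominant morphism of arithmetic varieties
$\pi\colon\cX\to\cB$, a $d$-dimensional subvariety $Y$ of its generic
fibre with closure $\cY$, and Hermitian line bundles
$\ov\cL_{0},\dots,\ov\cL_{d}$ on $\cX$ that are quotients of
semipositive ones. The height of $Y$ is then the number
\begin{equation}\label{eq:moriwaki}
  \h_{\pi^{*}\ov\cH_{1},\dots,\pi^{*}\ov\cH_{b},
    \ov\cL_{0},\dots,\ov\cL_{d}}(\cY).
\end{equation}

The $\ov\cH_{i}$'s also determine a measured set of places of $\K$
\cite[Example~11.22]{Gub03}. Burgos Gil, Philippon and Sombra showed
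that the local heights of $Y$ are integrable over this set and that
their integral is \eqref{eq:moriwaki} \cite[Theorem~2.4]{BPS16},
extending a result of Moriwaki for points of a projective space
\cite[Proposition~3.2.2]{Mor00}. Gubler and Hertel generalized the
theorem to adelic metrics over global fields, keeping the arguments of
\cite{BPS16} for the Archimedean places and for the hypersurfaces of
the base \cite{GH17}. Chen and Moriwaki used resultants to prove the
integrability of local heights in the wider setting of adelic curves,
and treated the present situation as a particular case
\cite[Theorem~B and Chapter~4]{CM21}.

The proof in \cite{BPS16} is an induction on $d$ based on the
arithmetic B\'ezout formula. After a reduction to small global
sections of ample line bundles on a normal $\cY$, it has two main
parts. The first computes the heights of the components of a divisor
that do not dominate $\cB$. It requires a projection formula for
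morphisms with fibres of positive dimension
\cite[Proposition~2.3]{BPS16}, which is proved by another
induction. The second is a Fubini formula for a function with
logarithmic singularities. It uses Ehresmann's theorem, the weak
convergence of product measures, the convergence of singular integrals
under approximation of the metrics, and an estimate for these
integrals that is uniform over the fibres.

In this paper, we prove the same theorem (Theorem~\ref{thm:main})
without that reduction and without these tools. There are two
changes. First, we never compute the heights of the components that do
not dominate $\cB$. We go on cutting them, by arbitrary sections,
together with the other components. After $d+1$ cuts, we reach a cycle
whose direct image is a divisor $\cE$ of $\cB$. Two telescoping sums
then show that the non-Archimedean places contribute the height of
$\cE$, and that the Archimedean ones contribute \eqref{eq:moriwaki}
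minus the height of $\cE$. Second, we truncate the integrand before
approximating the metrics. The approximation then only involves a
continuous function with compact support in the locus where $\pi$ is a
submersion, and for such a function the definition of the measures as
weak limits is enough. The singularities of the integrand, of the
varieties and of the morphism are all handled afterwards, by monotone
convergence.

Several ideas come from earlier work. The use of the B\'ezout formula,
and the order in which the two families of metrics are approximated,
are as in \cite{BPS16}. Cutting by an arbitrary section when the given
one is not available is Fulton's intersection with a pseudo-divisor
\cite[\S~2.3]{Ful98}. It is also known that local heights for
algebraic metrics are intersection numbers on a model, see
\cite{Gub03} and \cite[Remark~1.4.14]{BPS14}. Formula
\eqref{eq:fubini} below is a slicing formula of a kind familiar in
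pluripotential theory, compare with
\cite[Proposition~4.3]{BB07}. Finally, $\cE$ plays the role of the
divisor of a section of the Deligne pairing \cite{Del87}, through
which Yuan and Zhang study Moriwaki's heights \cite{YZ21}. By working
only with this divisor, we need neither flatness, nor the construction
of the pairing, nor the continuity of its metric~\cite{Mor99}.

\section{Measures, heights and places from arithmetic varieties}
\label{sec:background}

In this section we state the standard properties of measures and
heights on which the proof rests, and we recall the places of
$\K$. These properties are also taken as known in \cite{BPS16}, and we
use no result from that paper. A general reference is
\cite[Chapter~1]{BPS14}.

An \emph{arithmetic variety} is an integral normal scheme, flat and
projective over $\Spec(\Z)$. Dimensions are always Krull
dimensions. The metric of a Hermitian line bundle is continuous and
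invariant under complex conjugation. A metrized line bundle is
\emph{semipositive} if its metric is a uniform limit of smooth metrics
with semipositive curvature, and \emph{DSP} if it is a quotient of two
semipositive ones. A semipositive Hermitian line bundle is \emph{nef}
if all one-dimensional integral closed subschemes have nonnegative
height with respect to it.

Let $Z$ be a reduced complex projective scheme of pure dimension $k$,
with DSP metrized line bundles $\ov M_{1},\dots,\ov M_{k}$. They define
a signed measure
$\chern_{1}(\ov M_{1})\wedge\dots\wedge\chern_{1}(\ov M_{k})
\wedge\delta_{Z}$,
which is symmetric and multilinear in the $\ov M_{i}$'s and has the
following properties.
\begin{enumerate}
\item[(M1)] For smooth metrics, it is given by the product of the
  curvature forms on the smooth locus of $Z$. For semipositive
  metrics, it is a positive measure of mass
  $\deg_{M_{1},\dots,M_{k}}(Z)$, and uniform convergence of
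  semipositive metrics implies weak convergence of the measures
  \cite[\S~1.4]{BPS14}.
\item[(M2)] For semipositive metrics, every nowhere dense Zariski
  closed subset has measure zero. Moreover, $\log\|s\|$ is integrable
  whenever $s$ is a rational section of a continuously metrized line
  bundle that is nonzero on each component of $Z$
  \cite[Th\'eor\`eme~4.1 and Corollaire~4.2]{CT09}.
\end{enumerate}

Now let $\ov\cM_{1},\dots,\ov\cM_{k}$ be DSP Hermitian line bundles on
an arithmetic variety $\cX$. The height
$\h_{\ov\cM_{1},\dots,\ov\cM_{k}}$ is a linear form on the
$k$-dimensional cycles of $\cX$. On the fibre over a prime $\ell$, it
is the degree multiplied by $\log(\ell)$. We need two of its
properties.
\begin{enumerate}
\item[(H1)] (B\'ezout formula) If $\cZ$ is a prime cycle of dimension
  $k\ge1$ and $s$ is a nonzero rational section of $\cM_{k}|_{\cZ}$,
  then
  \begin{displaymath}
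    \h_{\ov\cM_{1},\dots,\ov\cM_{k}}(\cZ)
    -\h_{\ov\cM_{1},\dots,\ov\cM_{k-1}}(\div(s))
    =-\int\log\|s\|\bigwedge_{i=1}^{k-1}\chern_{1}(\ov\cM_{i})
    \wedge\delta_{\cZ(\C)},
  \end{displaymath}
  see \cite[(3.2.2)]{BGS94} and
  \cite[Th\'eor\`emes~1.4 and~4.1]{CT09}.
\item[(H2)] (Functoriality) If $\phi\colon\cX'\to\cX$ is a morphism of
  arithmetic varieties and $\cZ$ is a $k$-dimensional cycle of $\cX'$,
  then
  \begin{displaymath}
    \h_{\phi^{*}\ov\cM_{1},\dots,\phi^{*}\ov\cM_{k}}(\cZ)
    =\h_{\ov\cM_{1},\dots,\ov\cM_{k}}(\phi_{*}\cZ),
  \end{displaymath}
  see \cite[Theorem~1.5.11(2)]{BPS14}.
\end{enumerate}
For cycles lying over a prime, these are the corresponding properties
of the degree.

From now on, we fix an arithmetic variety $\cB$ of dimension $b+1$
with function field $\K$, and nef Hermitian line bundles
$\ov\cH_{1},\dots,\ov\cH_{b}$ on $\cB$. We abbreviate
\begin{displaymath}
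  \h_{\cB}=\h_{\ov\cH_{1},\dots,\ov\cH_{b}}
  \quad\text{and}\quad
  \mu_{\infty}=\chern_{1}(\ov\cH_{1})\wedge\dots\wedge
  \chern_{1}(\ov\cH_{b})\wedge\delta_{\cB(\C)}.
\end{displaymath}
There are two kinds of places. The non-Archimedean ones are indexed by
the set $\cB^{(1)}$ of prime divisors of $\cB$. For $\cV\in\cB^{(1)}$,
nefness gives $\h_{\cB}(\cV)\ge0$ \cite[Proposition~2.3]{Mor00}, and
one sets
\begin{displaymath}
  \log|\gamma|_{\cV}=-\h_{\cB}(\cV)\ord_{\cV}(\gamma)
  \quad\text{for }\gamma\in\K^{\times}.
\end{displaymath}
The Archimedean ones are indexed by the set $\cB(\C)^{\gen}$ of
complex points that lie on no $\cV\in\cB^{(1)}$. Such a point $p$ is
the same as an embedding $\K\hookrightarrow\C$, and one sets
$|\gamma|_{p}=|\gamma(p)|$. Since $\cB^{(1)}$ is countable,
$\cB(\C)^{\gen}$ is a Borel set, of full $\mu_{\infty}$-measure
by~(M2). The \emph{measured set of places} of $\K$ is
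\begin{equation}\label{eq:places}
  \fM=\cB^{(1)}\sqcup\cB(\C)^{\gen},
\end{equation}
with the measure $\mu$ given by the counting measure on the first part
and by $\mu_{\infty}$ on the second.

\section{Local heights on relative arithmetic varieties}
\label{sec:relative}

In this section we prove the integral formula
(Theorem~\ref{thm:main}). We first write a local height as a sum of
$d+1$ terms, and then express each term as a difference.

Let $\pi\colon\cX\to\cB$ be a dominant morphism of arithmetic
varieties with generic fibre $X$, and let
$\ov\cL_{0},\dots,\ov\cL_{d}$ be DSP Hermitian line bundles on
$\cX$. For each $w\in\fM$, the restriction $L_{j}=\cL_{j}|_{X}$ gives a
metrized line bundle $\ov L_{j,w}$ on the analytic space
$X_{w}^{\an}$. For $w=\cV\in\cB^{(1)}$, the metric is the algebraic one
defined by the model obtained from $(\cX,\cL_{j})$ by base change to
the discrete valuation ring $\cO_{\cB,\cV}$. For
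$w=p\in\cB(\C)^{\gen}$, we extend scalars to $\C$ along $p$, which does
not affect local heights. Then $X_{p}^{\an}$ is the fibre
$\pi^{-1}(p)\subset\cX(\C)$, and the metric is the restriction of that
of $\ov\cL_{j}$.

Let $Z$ be a cycle of $X$ of dimension $j\le d$, and $s$ a nonzero
rational section of $L_{j}$ on each component of $Z$. For $w\in\fM$,
put
\begin{displaymath}
  I_{w}(Z,s)=-\int_{X_{w}^{\an}}\log\|s\|_{j,w}
  \bigwedge_{i=0}^{j-1}\chern_{1}(\ov L_{i,w})\wedge\delta_{Z}.
\end{displaymath}
This quantity is linear in $Z$. For $w=\cV$, the measure is the one of
Chambert-Loir, whose definition is recalled in the proof of
Proposition~\ref{prop:step}. When $\h_{\cB}(\cV)=0$, the absolute value
$|\cdot|_{\cV}$ is trivial and $I_{\cV}$ is taken to be zero, as in
\cite{BPS16}.

\begin{defn}\label{def:local}
  Let $Y$ be a $d$-dimensional cycle of $X$, and $s_{0},\dots,s_{d}$
  rational sections of $\cL_{0},\dots,\cL_{d}$ intersecting properly
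  on $Y$. Set $Y_{d}=Y$ and $Y_{j-1}=Y_{j}\cdot\div(s_{j})$. The
  \emph{local height} of $Y$ at $w\in\fM$ is
  \begin{equation}\label{eq:local}
    \h_{\ov L_{0,w},\dots,\ov L_{d,w}}(Y;s_{0},\dots,s_{d})
    =\sum_{j=0}^{d}I_{w}(Y_{j},s_{j}).
  \end{equation}
\end{defn}

This is the usual recursive definition
\cite[Definition~1.4.11]{BPS14}, written out. The proper intersection
ensures that $s_{j}$ restricts to a nonzero rational section on each
component of $Y_{j}$.

We call a prime cycle of $\cX$ \emph{horizontal} if it dominates $\cB$,
and \emph{vertical} otherwise. The restriction to $X$ of a vertical
prime cycle is zero. To a prime cycle $\cZ$ of $\cX$ of dimension
$b+j+1$, with $-1\le j\le d$, we attach the height
\begin{displaymath}
  \h_{\cX}(\cZ)=\h_{\pi^{*}\ov\cH_{1},\dots,\pi^{*}\ov\cH_{b},
    \ov\cL_{0},\dots,\ov\cL_{j}}(\cZ)
\end{displaymath}
and, for each $\cV\in\cB^{(1)}$, the degree
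\begin{displaymath}
  \deg_{\cV}(\cZ)=
  \begin{cases}
    \deg_{\cL_{0},\dots,\cL_{j}}(\cZ_{\cV})&\text{if }\pi(\cZ)=\cV,\\
    0&\text{otherwise}.
  \end{cases}
\end{displaymath}
Here $\cZ_{\cV}$ is the generic fibre of $\cZ\to\cV$, a projective
variety of dimension $j+1$ over the function field $\KK(\cV)$. We extend
$\h_{\cX}$ and $\deg_{\cV}$ to cycles by linearity. For $j=-1$, no
$\cL_{i}$ occurs and the degree of $\cZ_{\cV}$ is
$[\KK(\cZ):\KK(\cV)]$. Thus the definition of the direct image reads
\begin{equation}\label{eq:push}
  \pi_{*}\cZ=\sum_{\cV\in\cB^{(1)}}\deg_{\cV}(\cZ)\,\cV
  \quad\text{for every cycle $\cZ$ of dimension $b$}.
\end{equation}

The next result describes how these numbers change under one cut. It
holds for horizontal and vertical cycles alike.

\begin{prop}\label{prop:step}
  Let $\cZ$ be a prime cycle of $\cX$ of dimension $b+j+1$, with
  $0\le j\le d$. Let $Z$ be its restriction to $X$, and $s$ a nonzero
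  rational section of $\cL_{j}|_{\cZ}$, with divisor $\div(s)$ on
  $\cZ$.
  \begin{enumerate}
  \item\label{item:fin} For each $\cV\in\cB^{(1)}$,
    \begin{displaymath}
      I_{\cV}(Z,s)=\h_{\cB}(\cV)
      \big(\deg_{\cV}(\div(s))-\deg_{\cV}(\cZ)\big).
    \end{displaymath}
  \item\label{item:inf} The function $p\mapsto I_{p}(Z,s)$ is
    $\mu_{\infty}$-integrable, and
    \begin{displaymath}
      \int_{\cB(\C)^{\gen}}I_{p}(Z,s)\dd\mu_{\infty}(p)
      =\h_{\cX}(\cZ)-\h_{\cX}(\div(s)).
    \end{displaymath}
  \end{enumerate}
\end{prop}

\begin{proof}
  \eqref{item:fin} Suppose that $\cZ$ is vertical. Then $Z=0$, and we
  have to check that the two degrees agree. If $\pi(\cZ)\ne\cV$, then
  $\pi(\cZ)$ does not contain $\cV$, and both are zero. If
  $\pi(\cZ)=\cV$, their equality is the recursive definition of the
  degree,
  \begin{displaymath}
    \deg_{\cL_{0},\dots,\cL_{j}}(\cZ_{\cV})
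    =\deg_{\cL_{0},\dots,\cL_{j-1}}(\div(s|_{\cZ_{\cV}})).
  \end{displaymath}

  Suppose that $\cZ$ is horizontal, so that $\deg_{\cV}(\cZ)=0$. We may
  assume that $\h_{\cB}(\cV)>0$, and the formula then restates the
  definition of the measure (\cite{Cha06}, \cite[\S~1.3 and
  Remark~1.4.14]{BPS14}). Indeed, this measure has one atom for each
  component $W$ of the fibre of the normalization of $\cZ$ over the
  generic point of $\cV$. If $e$ is the multiplicity of $W$ in this
  fibre, the atom has mass $e\deg_{\cL_{0},\dots,\cL_{j-1}}(W)$ and is
  located at the valuation $\h_{\cB}(\cV)\ord_{W}/e$. Hence
  \begin{displaymath}
    I_{\cV}(Z,s)=\h_{\cB}(\cV)\sum_{W}\ord_{W}(s)
    \deg_{\cL_{0},\dots,\cL_{j-1}}(W)
    =\h_{\cB}(\cV)\deg_{\cV}(\div(s)),
  \end{displaymath}
  because $\div(s)$ is the direct image of the divisor of $s$ on the
  normalization.

  \eqref{item:inf} For $p\in\cB(\C)^{\gen}$, the fibre
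  $Z_{p}=\cZ(\C)\cap\pi^{-1}(p)$ is the base change of $Z$ along
  $p\colon\K\hookrightarrow\C$. It is reduced, since $\K$ has
  characteristic zero. Consider the measures
  \begin{displaymath}
    \nu=\bigwedge_{i=0}^{j-1}\chern_{1}(\ov\cL_{i})\wedge
    \bigwedge_{i=1}^{b}\chern_{1}(\pi^{*}\ov\cH_{i})
    \wedge\delta_{\cZ(\C)}
    \quad\text{and}\quad
    \nu_{p}=\bigwedge_{i=0}^{j-1}\chern_{1}(\ov\cL_{i})
    \wedge\delta_{Z_{p}}.
  \end{displaymath}
  By (H1), we have to show that, for $f=-\log\|s\|_{j}$, the function
  $p\mapsto\int f\dd\nu_{p}$ is $\mu_{\infty}$-integrable and
  \begin{equation}\label{eq:fubini}
    \int f\dd\nu=\int_{\cB(\C)^{\gen}}
    \Big(\int f\dd\nu_{p}\Big)\dd\mu_{\infty}(p).
  \end{equation}
  By the multilinearity of the measures, we may assume that
  $\ov\cL_{0},\dots,\ov\cL_{j-1}$ are semipositive. Write their
  metrics, and those of the $\ov\cH_{i}$'s, as uniform limits of
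  sequences of smooth semipositive metrics. Let $\alpha_{k}$ be the
  product of the curvature forms of the $k$-th metrics on
  $\cL_{0},\dots,\cL_{j-1}$, and $\beta_{l}$ that of the $l$-th metrics
  on $\cH_{1},\dots,\cH_{b}$.

  If $\cZ$ is vertical, then $\pi(\cZ(\C))$ is empty or has dimension
  less than $b$. So the $(b,b)$-forms $\pi^{*}\beta_{l}$ vanish on the
  smooth locus of $\cZ(\C)$, and $\nu=0$ by (M1). All the $Z_{p}$'s are
  empty, and \eqref{eq:fubini} holds.

  Suppose that $\cZ$ is horizontal. As the characteristic is zero,
  $\cZ_{\Q}$ has a nonempty Zariski open subset that is smooth over the
  smooth locus of $\cB_{\Q}$, and on which $s$ is regular and nowhere
  zero. Let $U$ be its set of complex points. Then $U$ is a manifold,
  $\pi|_{U}$ is a submersion and $f|_{U}$ is continuous. Extension of
  scalars preserves dense open subsets, and so $U$ is Zariski dense in
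  $\cZ(\C)$ and $U\cap Z_{p}$ is Zariski dense in $Z_{p}$ for every
  $p\in\cB(\C)^{\gen}$. By (M2), $\nu$ and all the $\nu_{p}$'s are
  concentrated on $U$.

  Let $\varphi$ be a continuous function with compact support in $U$,
  extended by zero to $\cZ(\C)$. The function
  \begin{displaymath}
    F_{k}(p)=\int_{U\cap\pi^{-1}(p)}\varphi\,\alpha_{k}
  \end{displaymath}
  is continuous on the whole of $\cB(\C)$, and
  \begin{equation}\label{eq:smooth}
    \int_{U}\varphi\,\alpha_{k}\wedge\pi^{*}\beta_{l}
    =\int_{\cB(\C)}F_{k}\,\beta_{l}.
  \end{equation}
  Indeed, $\varphi$ is a finite sum of continuous functions with
  compact support in charts where $\pi$ is a coordinate projection. In
  such a chart, these assertions are the continuity of an integral in
  a parameter and the ordinary Fubini theorem.

  In \eqref{eq:smooth}, let first $l\to\infty$ and then
  $k\to\infty$. By (M1), the left-hand side tends to
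  $\int\varphi\dd\nu$. On the right-hand side, the first limit is
  $\int F_{k}\dd\mu_{\infty}$, because $F_{k}$ is continuous. For the
  second limit, (M1) applied to $Z_{p}$ gives, for every
  $p\in\cB(\C)^{\gen}$,
  \begin{displaymath}
    \lim_{k\to\infty}F_{k}(p)=\int\varphi\dd\nu_{p}
    \quad\text{and}\quad
    |F_{k}(p)|\le\deg_{L_{0},\dots,L_{j-1}}(Z)\,\sup|\varphi|.
  \end{displaymath}
  Hence $p\mapsto\int\varphi\dd\nu_{p}$ is measurable and, by bounded
  convergence, \eqref{eq:fubini} holds with $\varphi$ in place of $f$.

  Finally, each of the functions $f^{\pm}=\max(\pm f,0)$ is, on $U$, the
  limit of an increasing sequence of nonnegative continuous functions
  with compact support. By monotone convergence,
  $p\mapsto\int f^{\pm}\dd\nu_{p}$ is measurable and \eqref{eq:fubini}
  holds for $f^{\pm}$. Its left-hand side is finite by (M2), and the
  statement follows by subtraction.
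\end{proof}

The following is \cite[Theorem~2.4]{BPS16}.

\begin{thm}\label{thm:main}
  Let $\cB$ be an arithmetic variety of dimension $b+1$ with nef
  Hermitian line bundles $\ov\cH_{1},\dots,\ov\cH_{b}$, and let
  $(\fM,\mu)$ be as in \eqref{eq:places}. Let $\pi\colon\cX\to\cB$ be a
  dominant morphism of arithmetic varieties, $Y$ a $d$-dimensional
  prime cycle of its generic fibre, and $\cY$ the closure of $Y$ in
  $\cX$. Let $\ov\cL_{0},\dots,\ov\cL_{d}$ be DSP Hermitian line bundles
  on $\cX$, with rational sections $s_{0},\dots,s_{d}$ that intersect
  properly on $Y$. Then the function
  \begin{displaymath}
    \rho(w)=\h_{\ov L_{0,w},\dots,\ov L_{d,w}}(Y;s_{0},\dots,s_{d})
  \end{displaymath}
  is $\mu$-integrable on $\fM$, and
  \begin{equation}\label{eq:main}
    \int_{\fM}\rho\dd\mu=
    \h_{\pi^{*}\ov\cH_{1},\dots,\pi^{*}\ov\cH_{b},
      \ov\cL_{0},\dots,\ov\cL_{d}}(\cY).
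  \end{equation}
\end{thm}

\begin{proof}
  Starting from $\cY_{d}=\cY$, we construct cycles $\cY_{j}$ of $\cX$ of
  dimension $b+j+1$, for $j=d,\dots,-1$, that restrict on $X$ to the
  cycles $Y_{j}$ of Definition~\ref{def:local}. Given
  $\cY_{j}=\sum_{\cZ}m_{\cZ}\cZ$ with $j\ge0$, put
  \begin{displaymath}
    \cY_{j-1}=\sum_{\cZ}m_{\cZ}\div(t_{\cZ}),
  \end{displaymath}
  where $t_{\cZ}=s_{j}|_{\cZ}$ if $\cZ$ is horizontal, and $t_{\cZ}$ is
  any nonzero rational section of $\cL_{j}|_{\cZ}$ if $\cZ$ is
  vertical. This makes sense because the horizontal components of
  $\cY_{j}$ are the closures of the components of $Y_{j}$. The vertical
  ones do not meet $X$, and so $\cY_{j-1}$ restricts to $Y_{j-1}$.

  We apply Proposition~\ref{prop:step} to all the pairs
  $(\cZ,t_{\cZ})$ and sum, using \eqref{eq:local}. For
  $\cV\in\cB^{(1)}$, we have $\deg_{\cV}(\cY)=0$, and therefore
  \begin{displaymath}
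    \rho(\cV)=\h_{\cB}(\cV)\sum_{j=0}^{d}
    \big(\deg_{\cV}(\cY_{j-1})-\deg_{\cV}(\cY_{j})\big)
    =\h_{\cB}(\cV)\deg_{\cV}(\cY_{-1}).
  \end{displaymath}
  By \eqref{eq:push}, the last factor is the multiplicity of $\cV$ in
  the divisor $\cE=\pi_{*}\cY_{-1}$. Hence $\rho$ has finite support on
  $\cB^{(1)}$, and
  \begin{equation}\label{eq:fin}
    \sum_{\cV\in\cB^{(1)}}\rho(\cV)=\h_{\cB}(\cE).
  \end{equation}
  On $\cB(\C)^{\gen}$, the function $\rho$ is a finite sum of
  $\mu_{\infty}$-integrable functions, and
  \begin{equation}\label{eq:inf}
    \int_{\cB(\C)^{\gen}}\rho\dd\mu_{\infty}
    =\sum_{j=0}^{d}\big(\h_{\cX}(\cY_{j})-\h_{\cX}(\cY_{j-1})\big)
    =\h_{\cX}(\cY)-\h_{\cB}(\cE),
  \end{equation}
  since $\h_{\cX}(\cY_{-1})=\h_{\cB}(\cE)$ by (H2). Adding
  \eqref{eq:fin} and \eqref{eq:inf} gives \eqref{eq:main}.
\end{proof}

\begin{rem}
  The product formula for $(\fM,\mu)$ was not used. It is the case of
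  the theorem where $\cX=\cB$, $d=0$, $\ov\cL_{0}$ is trivial and
  $s_{0}\in\K^{\times}$. Formula \eqref{eq:main} also shows directly
  that the integral of the local heights is independent of the
  sections.
\end{rem}

\begin{exmpl}
  The freedom in the choice of $t_{\cZ}$ is needed because sections
  that intersect properly on $Y$ may fail to do so on $\cY$. Let
  $\cX=\cY=\P^{1}_{\cB}$, let $\ov\cL_{0}=\ov\cL_{1}$ be $\cO(1)$ with
  its canonical metric, and take $s_{0}=\gamma x_{0}$ and
  $s_{1}=\gamma x_{1}$ with $\gamma\in\K^{\times}$. The first cut gives
  \begin{displaymath}
    \cY_{0}=\{x_{1}=0\}+\sum_{\cV\in\cB^{(1)}}
    \ord_{\cV}(\gamma)\,\P^{1}_{\cV}.
  \end{displaymath}
  The section $s_{0}$ has a zero or a pole along every vertical
  component of $\cY_{0}$, and we cut these components by $x_{0}$
  instead. The horizontal part and the vertical part of $\cY_{0}$ then
  each contribute $\div(\gamma)$ to $\cE$. Thus $\cE=2\div(\gamma)$, in
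  agreement with the value $\rho(w)=-2\log|\gamma|_{w}$ given by
  \eqref{eq:local}.
\end{exmpl}

\end{document}
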